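# Exact laws for Green-function centralities in complex networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang and Yu recently described the response of a network to a kick at one node by three indicators, Influence $I$, Efficiency $E$ and Distortion $D$. In simulations of 200 oscillators, the indicators separated two implanted node classes and were strongly correlated with topology. We derive exact laws behind these observations. In every stable network with a symmetric Jacobian, $(N-1)IE\le 1/4$, and the constant is optimal. For Kuramoto–Sakaguchi dynamics with small phase differences on Barabási–Albert networks, the Influence of a hub falls as its inverse degree, while its Efficiency saturates at a value given by a cavity recursion. As a result, $I$ and $E$ separate the two classes completely, with probability tending to one, for every attachment parameter $m\ge4$. For $m=4$ at the in-phase state, so does $D$. For large $m$, Influence and Efficiency follow closed-form curves, from which the coupling strength and time scale of a node can be recovered separately from its degree.

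## I. Introduction

The importance of a node in a networked system depends on how strongly and how quickly the other nodes react when it is perturbed. Near a stable state this reaction is given by the Green function of the linearized dynamics, which also underlies communicability and its time-resolved form [1,2].

Wang and Yu [3] extracted from this function three indicators for the strength, rate and spectral concentration of the transmitted response. On Barabási–Albert (BA) networks with $N=200$, Efficiency and Distortion separated fast hubs from slow peripheral nodes in all of 20 realizations, and Influence did so more weakly. Efficiency rose with degree, whereas Influence fell. These numerical findings leave open which values the indicators can take, whether the separation persists in large networks, and whether it reflects the implanted dynamics or only the degree.

Existing theory treats neighboring quantities. Tyloo, Pagnier and Jacquod expressed integrated squared responses through resistance centralities [4]. On well-connected graphs, resistances are dominated by inverse degrees [5]. That leading term cancels when the source's own response is removed, so Influence and Efficiency depend on the next order.

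Another line of work gives temporal moments of individual source–target responses through inverse Jacobians and sums over walks [6,7], or mean-field scaling laws for receiving nodes [8]. Maiale recently analyzed the permanent phase shift left by a kick [9], which is the component that the indicators of Ref. [3] project out.

Here we obtain three results. Theorem 1 gives two sharp bounds for all reciprocal networks. Theorem 2 determines the indicators of hubs in large sparse BA networks and proves class separation. Theorem 3 gives Influence and Efficiency in closed form at high connectivity and disentangles local dynamics from structure.

Section II defines the model and reduces the response to a problem on a tree. Section III derives the results, and Sec. IV discusses their scope. Supporting proofs are in the appendices.

## II. Method

### A. Green function of a phase-locked network

We consider the model of Ref. [3],
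$$\beta_i\dot\theta_i=\omega_i+K\sum_jW_{ij}\sin(\theta_j-\theta_i-\alpha),$$
with symmetric weights $W_{ij}$. We choose units in which $K=1$ and ordinary nodes have $\beta_i=1$. At a locked state $\theta^*$ the Jacobian has zero row sums and off-diagonal entries
$$J_{ij}=\frac{W_{ij}(1-\eta_{ij})}{\beta_i},\qquad \eta_{ij}=1-\cos(\theta_j^*-\theta_i^*-\alpha).$$

Let $\eta$ be the largest $\eta_{ij}$ over all edges. In general $\eta_{ij}\ne\eta_{ji}$, so the effective coupling is nonreciprocal. The case $\eta=0$ is the in-phase state at $\alpha=0$. We write $d_i=\sum_{j\neq i}W_{ij}$ and $a_i=-J_{ii}$.

Since $J\mathbf 1=0$, the projected Green function of Ref. [3] equals
$$G(t)=Pe^{Jt},\qquad P=\mathbb I-\mathbf 1\mathbf 1^{\mathsf T}/N .$$

### B. Dynamical centrality indicators

For a source $s$, let
$$R_s(t)=\sum_{i\ne s}G_{is}(t)^2,\qquad A=\int_0^\infty R_s\,dt,\qquad B=\int_0^\infty tR_s\,dt .$$
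Influence and Efficiency are $I_s=A/(N-1)$ and $E_s=A/B$. We integrate to infinity, which the finite window of Ref. [3] is designed to approximate.

Distortion is defined from samples. For a sequence $z_n$, let $\mathcal P_l$ be the squared modulus of its discrete Fourier transform in bin $l$. Set $\mathrm{SF}[z]=(\sum_l\mathcal P_l)^2/\sum_l\mathcal P_l^2$, with sums over $M$ retained nonzero frequencies. Then
$$D_s=1-\frac1{N-1}\sum_{i\ne s}\frac{\mathrm{SF}[G_{is}(t_n)^2]}{M}.$$
As in Ref. [3], we take 501 samples $t_n=n\Delta t$, with $\Delta t=3/11$ in our units, and discard the first 30 bins. We write $T=500\Delta t$.

### C. Network ensemble and parameter settings

We use the BA construction of Ref. [10]. A preferential-attachment tree is grown on $mN$ sub-nodes, the first of which starts with degree one. Consecutive blocks of $m$ sub-nodes are then merged. Parallel edges add their weights, and loops are ignored in the dynamics. We use two known facts.

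*Expansion* [10]. For $m\ge2$, the conductance exceeds a positive constant with probability tending to one.

*Local limit* [11,12]. The empirical distribution of rooted neighborhoods, marked by birth times, converges in probability to the Pólya point tree. (From its third node on, our graph is model (B) of Ref. [12].) Write birth times as $\xi^2N$. The tree is built as follows.

- The root has $\xi^2$ uniform on $(0,1)$.
- A node with mark $\xi$ has $m$ older neighbors, with independent uniform marks on $(0,\xi)$. If the node was reached from an older neighbor, that neighbor is one of the $m$.
- Its new younger neighbors form a Poisson process of intensity $\Gamma/\xi$ on $(\xi,1)$. Here $\Gamma$ is Gamma distributed with shape $m$, or $m+1$ if the node was reached from a younger neighbor.

The implanted classes are those of Ref. [3]. The three nodes of highest degree are *superbroadcasters*, with $\beta_+=1.02/1.1$ and five edges of weight 2. Three nodes chosen uniformly among those of degree $m$ are *slow nodes*, with $\beta_-=15/11$ and weight $w=1/2$ on all their edges.

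### D. Reduction to a tree

Let the source have degree $k$ and time scale $\beta$. Let $w$ be the common weight of its edges, with $w=1$ for a superbroadcaster.

Fix a depth $r\ge1$. An edge $sj$ is *clean* if it is a single edge of weight $w$ and the ball of radius $r$ around $j$, in the network without $s$, meets three conditions:

- it is a tree;
- it contains no implanted node;
- it is disjoint from the corresponding balls of the other neighbors of $s$.

Let $\mathcal T$ consist of $s$ and the nodes within distance $r$ of $s$ through clean edges. Let $b$ be the total weight of the remaining edges at $s$.

Let $J_{\mathcal T}$ be the principal submatrix of $J$ on $\mathcal T$, and put $x(t)=e^{J_{\mathcal T}t}e_s$. Expanding in the off-diagonal entries gives $x=\sum_{n\geq0}x^{(n)}$, where $x^{(n)}\ge0$ collects the walks of $n$ steps (compare Ref. [7]). Thus $x^{(0)}=e^{-a_st}e_s$, and for a neighbor $j$,
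$$x_j^{(1)}=J_{js}\frac{e^{-a_st}-e^{-a_jt}}{a_j-a_s},\qquad \int_0^\infty e^{2\kappa t}\big(x_j^{(1)}\big)^2dt=\frac{J_{js}^2}{2(a_s-\kappa)(a_j-\kappa)(a_s+a_j-2\kappa)}.\tag{1}$$

Define $\|y\|_\kappa^2=\int_0^\infty e^{2\kappa t}\sum_vy_v^2\,dt$, and let $\|y\|_{\kappa,d}$ be the same norm with weights $d_v$. Put
$$\sigma=\max(1,w)\,\frac{2\sqrt{m-1}}{m},\qquad q=1.03\,\sigma .$$
We assume $q<1$. This holds for $m\ge3$ if $w\le1$, and for large $m$ if $w>1$.

**Lemma 1.** Let $\eta\le0.01$ and $0\le\kappa\le\min_{\mathcal T}a_v/100$. Then
$$\|x^{(n)}\|_{\kappa,d}\le Cq^{n-1}k^{-1/2}\qquad(n\ge1),$$
with $C$ depending only on $w$ and $\beta$. For sufficiently small $\eta$, setting all $\eta_{ij}$ to zero changes $x-x^{(0)}$ by $O(\eta k^{-1/2})$ in this norm, uniformly in $r$ and $k$.

**Lemma 2.** There are $\eta_0,\kappa,C>0$, independent of $N$ and $r$, such that with probability tending to one, every locked state with $\eta\le\eta_0$ satisfies
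$$\|Ge_s-x\|_\kappa\le Ck^{-1/2}\Big(q^r+bk^{-1/2}+\sqrt{|\mathcal T|/N}\Big).$$

Both $\sqrt A$ and $\sqrt B$ are seminorms of the response, bounded by a constant times $\|\cdot\|_\kappa$. They can therefore be computed on $\mathcal T$, letting $N\to\infty$ and then $r\to\infty$, whenever the last two terms vanish. For a randomly chosen source this follows from the local limit. For hubs it follows from the next lemma.

**Lemma 3.** For a superbroadcaster and fixed $r$:

1. $k$ is of order $\sqrt N$ in probability.
2. With probability tending to one, $b\le(\ln N)^{C_r}$ and $|\mathcal T|\le\sqrt N(\ln N)^{C_r}$.
3. The empirical distribution of the branches at $s$ converges in probability to the *branch law*. This is the Pólya point tree whose root has $\xi$ uniform on $(0,1)$, with one of the root's older neighbors replaced by $s$.

Lemmas 1 and 2 are proved in Appendix A, and Lemma 3 in Appendix B. Neighborhoods of hubs have been studied before, for degree statistics [13,14] and for mixing times [15].

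## III. Results

### A. Sharp limits for reciprocal networks

**Theorem 1.** Let $J$ be symmetric, with $J\mathbf 1=0$, and negative definite on $\mathbf 1^\perp$. Then every node satisfies
$$(N-1)\,I_sE_s\le\frac14,\qquad E_s\le\frac{2N}{N-1}\,a_s .$$
Neither constant can be improved.

*Proof of the first bound.* Let $-\lambda_n<0$ and $\varphi_n$ be the eigenvalues and orthonormal eigenvectors on $\mathbf 1^\perp$. Let the random rate $\lambda$ equal $\lambda_n$ with probability $\varphi_n(s)^2$, and $\infty$ with the remaining probability $1/N$. By symmetry, for $t>0$,
$$R_s(t)=G_{ss}(2t)-G_{ss}(t)^2=\tfrac12\,\mathbb E\big(e^{-\lambda t}-e^{-\lambda't}\big)^2,$$
where $\lambda'$ is an independent copy of $\lambda$.

Put $\ell=E_s/\lambda$ and $\ell'=E_s/\lambda'$, and let $h$ be their harmonic mean. With $f(\ell)=\ell-\ell^2/4$, integration gives
$$AE_s=2E_sA-E_s^2B=\tfrac12\,\mathbb E\big[f(\ell)+f(\ell')-2f(h)\big].\tag{2}$$

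Suppose $\ell'\le\ell$, and let $f_*(\ell)=f(\min(\ell,2))\in[0,1]$.

- If $h\ge2$, then $f$ is decreasing between $h$ and the arithmetic mean. Concavity gives $f(h)\ge f(\frac{\ell+\ell'}2)\ge\frac12[f(\ell)+f(\ell')]$, so the bracket in Eq. (2) is nonpositive.
- If $h<2$, then $\ell'\le h<2$ and $f(h)\ge f(\ell')$. The bracket is at most $f(\ell)-f(\ell')\le f_*(\ell)-f_*(\ell')$.

Hence
$$AE_s\le\tfrac12\mathbb E|f_*(\ell)-f_*(\ell')|=\int_0^1\Pr(f_*>y)\Pr(f_*\le y)\,dy\le\tfrac14 .$$

*Proof of the second bound.* Put $p=1-1/N$, $\varphi=Pe_s/\sqrt p$, $g(t)=\varphi^{\mathsf T}e^{Jt}\varphi$ and $\bar a=a_s/p$. The function $e^{\bar at}g(t)$ is convex with zero slope at $t=0$, so it is nondecreasing.

Let $y(t)$ be the component of $e^{Jt}\varphi$ orthogonal to $\varphi$. Then $R_s=p\|y\|^2+p(1-p)g^2$. In an eigenbasis of the compression of $J$ to $\varphi^\perp$, variation of constants gives
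$$y_n(t)=c_n\int_0^te^{\mu_nt'}g(t-t')\,dt'$$
with real $c_n$ and $\mu_n$. So $e^{\bar at}|y_n|$ is nondecreasing, and therefore so is $e^{2\bar at}R_s$. An exponential density of rate $2\bar a$, reweighted by a nondecreasing function, has mean at least $1/(2\bar a)$.

*Sharpness.* The complete graph attains the second bound. If a single slow mode of weight $p'$ dominates, then $AE_s\to p'(1-p')$. Two nodes give $p'=1/2$ exactly. A tightly coupled pair containing $s$, weakly attached to a tightly coupled remainder, gives $p'=1/2-1/N$ and the limit $1/4-1/N^2$. ∎

No assumption on the signs of the couplings is needed. For $\alpha=0$ and unequal time scales, the same proof applies to the weighted intensity $\sum_{i\ne s}(\beta_i/\beta_s)[(e^{Jt})_{is}-\pi_s]^2$, with $\pi_s=\beta_s/\sum_i\beta_i$ in place of $1/N$.

Without reciprocity the product is unbounded. If $n$ nodes rapidly copy a source that relaxes toward a large unperturbed remainder, then $(N-1)I_sE_s\to n$.

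### B. Class separation across network realizations

On a branch drawn from the branch law, define the cavity recursion [16]
$$F_v=\Big(d_v-\sum_cF_c\Big)^{-1},\qquad H_v=F_v^2\Big(1+\sum_cH_c\Big).\tag{3}$$
The sums run over the neighbors $c$ of $v$ that lie farther from $s$, and both quantities vanish beyond depth $r$. The values at the root of the branch increase with $r$. Let $F$ and $H$ be the limits of their expectations, and set
$$c_I=\frac{F}{2(1-F)},\qquad c_E=\frac{2F(1-F)}{H}.$$

**Theorem 2.** Fix $m\ge3$. There are $\eta_0,C>0$ such that the following hold for all locked states with $\eta\le\eta_0$. Here $o(1)$ tends to zero in probability as $N\to\infty$.

(a) A superbroadcaster of degree $k$ satisfies
$$\Big|\frac{k(N-1)I_s}{\beta_+^2}-c_I\Big|+|E_s-c_E|\le C\eta+o(1).$$
The constants obey
$$\frac1{4m+2}\le c_I\le\frac1{4m-10},\qquad 2m-5\le c_E\le4m+2,$$
and $c_E=3m+O(1)$ for large $m$.

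(b) For a slow node, $E_s\le2wm/\beta_-+o(1)$, and $(N-1)I_s$ is bounded away from zero in probability.

(c) If $\eta=0$ and $m=4$, then $D_s=o(1)$ for superbroadcasters and $D_s\ge\delta-o(1)$ for slow nodes, with a constant $\delta>0$.

With the parameters of Ref. [3], $2wm/\beta_-=11m/15$. This is below $2m-5$ exactly when $m\ge4$. We obtain the following consequence.

**Corollary.** For $m\ge4$ and $\eta$ below a threshold independent of $N$, with probability tending to one every superbroadcaster has higher Efficiency and lower Influence than every slow node. The ratio of their Influences is $O(N^{-1/2})$ in probability. In case (c), every superbroadcaster also has lower Distortion.

*Proof of (a).* By Lemmas 1–3 it suffices to work on $\mathcal T$ at $\eta=0$. Eliminating nodes from the leaves inward gives the Laplace transform
$$\hat x_s(z)=\frac{\beta}{\beta z+d_s-\sum_jF_j(z)},\qquad F_v(z)=\frac1{z+d_v-\sum_cF_c(z)} .$$
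The quantities $F_v(0)$ and $-F_v'(0)$ obey Eq. (3).

Because $J_{\mathcal T}$ is self-adjoint with weights $\beta_v$,
$$\sum_{v\ne s}x_v(t)^2=\beta\big[x_s(2t)-x_s(t)^2\big].$$
Lemma 1 gives $\|x_s-e^{-a_st}\|_\kappa=O(1/k)$. Hence $\int x_s^2\,dt=\beta/(2d_s)+O(k^{-3/2})$ and $\int tx_s^2\,dt=O(k^{-2})$. It follows that
$$A=\frac{\beta^2}{2}\Big[\frac1{d_s-\sum_jF_j}-\frac1{d_s}\Big]+O(k^{-3/2}),\qquad B=\frac{\beta^2\sum_jH_j}{4(d_s-\sum_jF_j)^2}+O(k^{-2}).$$

We next bound the recursion. Suppose all children satisfy $F_c\le1/(m-1)$ and $H_c\le F_c/(m-2)$. Since $d_v\ge m$,
$$\frac1{d_v}\le F_v\le\frac{m-1}{(m-2)d_v+1}\le\frac1{m-1},\qquad \frac{H_v}{F_v}\le\frac{(m-1)(m-2)+d_v-1}{(m-2)[(m-2)d_v+1]}\le\frac1{m-2}.\tag{4}$$
The last step is equivalent to $(m-3)(d_v-m)\ge0$. By induction, Eq. (4) holds at every node.

Thus $F_j$ and $H_j$ are bounded local functions of the branch, and Lemma 3 applies to their averages. Letting $N\to\infty$ and then $r\to\infty$ gives
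$$kA\to\frac{\beta^2F}{2(1-F)},\qquad kB\to\frac{\beta^2H}{4(1-F)^2},$$
which are the stated limits.

It remains to bound the constants. Given its mark $\xi$, the root of a branch has $n$ younger neighbors with probability $\binom{m+n-1}{n}\xi^m(1-\xi)^n$. Integrating over $\xi$ shows that its degree has distribution $m/[d(d+1)]$ for $d\ge m$. Comparison with telescoping sums gives
$$\frac1{2(m+1)}\le\mathbb E\frac1d\le\frac1{2(m-1)}.$$
By Eq. (4), $1/(2m+2)\le F\le1/(2m-4)$ and $F^2\le H\le F/(m-2)$. These imply the stated intervals.

Equations (3) and (4) also give $H=\mathbb E\,d^{-2}+O(m^{-3})=1/(3m^2)+O(m^{-3})$. Hence $c_E=3m+O(1)$.

*Proof of (b).* Nodes of degree $m$ form a positive fraction of the network. By the local limit, all edges of a slow node are clean with probability tending to one, and $|\mathcal T|$ is bounded in probability.

Each $x_v$ with $v\ne s$ is the convolution of $e^{-a_st}$ with a nonnegative function. So $e^{a_st}x_v$ is nondecreasing, and on the tree $A/B\le2a_s\le2wm/\beta_-$.

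Also $x\ge x^{(1)}$. By Eq. (1), $A$ is bounded away from zero in probability, uniformly in $r$, and so is $B\ge A/(2a_s)$. Lemma 2 transfers these bounds to the network.

Part (c) is proved in Appendix C. ∎

### C. Dynamical centrality as a function of degree

Define
$$\Phi(\zeta)=\zeta\int_0^1\frac{v^2\,dv}{\zeta+v},\qquad \Theta(\zeta)=\frac{\zeta}{\Phi(\zeta)}\int_0^1\frac{v^2}{\zeta+v}\Big(\frac{\zeta+v}2+\frac{\zeta v}{\zeta+v}\Big)dv .$$
With $\Lambda=\ln(1+1/\zeta)$, these are
$$\Phi=\zeta\big(\tfrac12-\zeta+\zeta^2\Lambda\big),\qquad \Theta=\frac{\frac16+\zeta\big[\frac12-2\zeta+3\zeta^2\Lambda-\zeta^2/(1+\zeta)\big]}{\frac12-\zeta+\zeta^2\Lambda}.$$

**Theorem 3.** Choose the source uniformly among all nodes, or among those of degree $m$. Give it any fixed edge weight $w>0$ and time scale $\beta>0$, and put $\zeta=\beta m/(wk)$. Let $N\to\infty$ with $\eta\to0$, and then let $m\to\infty$. In probability,
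$$(N-1)I_s=\frac{w\beta\,\Phi(\zeta)}{2m^2}\,[1+o(1)],\qquad E_s=\frac{m}{\Theta(\zeta)}\,[1+o(1)].\tag{5}$$
Both $\Phi$ and $\Theta$ are strictly increasing.

*Proof.* By Lemmas 1 and 2 we may work on $\mathcal T$ at $\eta=0$. Apply Lemma 1 with $\kappa$ proportional to $m$. Since $q=O(m^{-1/2})$ and $d_v\ge m-1$ for $v\neq s$, the part of $x-x^{(1)}$ away from $s$ has squared norm $O(m^{-2}k^{-1})$. Its integral with weight $t$ is therefore $O(m^{-3}k^{-1})$.

By Eq. (1) and its derivative in $\kappa$, the term $x^{(1)}$ contributes
$$A^{(1)}=\sum_j\frac{w^2}{2a_sa_j(a_s+a_j)},\qquad B^{(1)}=\sum_j\frac{w^2}{2a_sa_j(a_s+a_j)}\Big(\frac1{2a_s}+\frac1{2a_j}+\frac1{a_s+a_j}\Big),$$
where $a_s=m/\zeta$ and $a_j=d_j$.

For large $m$, the law of large numbers in the Pólya point tree gives a node of mark $v$ the degree $(m/v)[1+o(1)]$. A source of mark $\xi$ has $m$ neighbors uniform on $(0,\xi)$ and asymptotically $m(1-\xi)/\xi$ neighbors uniform on $(\xi,1)$. For a source of degree $m$, $\xi\to1$. In both cases the empirical distribution of $m/d_j$ tends to the uniform distribution on $(0,1)$.

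The two sums therefore converge to the integrals in Eq. (5). They have orders $m^{-1}k^{-1}$ and $m^{-2}k^{-1}$, so the remainder is negligible.

The integrand of $\Phi$ increases with $\zeta$. The function $\Theta$ averages a quantity that increases in both $\zeta$ and $v$, with weight proportional to $v^2/(\zeta+v)$. For $\zeta'>\zeta$, the ratio of weights $(\zeta+v)/(\zeta'+v)$ increases in $v$, so the weight moves toward larger $v$. Hence $\Theta$ increases. ∎

For unmodified nodes, $\zeta=m/k$. Influence then decreases with degree and Efficiency increases, matching the signs of the correlations in Ref. [3]. Efficiency ranges only from $m/\Theta(1)\approx0.785m$ to $m/\Theta(0)=3m$.

Equation (5) can also be inverted. In the same limit,
$$\zeta=\Theta^{-1}(m/E_s),\qquad w\beta=\frac{2m^2(N-1)I_s}{\Phi(\zeta)},\qquad \frac\beta w=\frac{\zeta k}{m}.$$
The two indicators and the degree thus determine both local parameters. This identifies an implanted modification even when nodes are not selected by degree.

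## IV. Discussion

### A. What the indicators measure

The limiting Efficiency of a superbroadcaster does not depend on its degree, its time scale or its strengthened edges. It is set by the relaxation of the surrounding branches. An unmodified hub reaches the same value.

Influence, the weakest discriminator at $N=200$, separates the classes by a diverging factor in large networks. For slow nodes, weaker coupling and slower relaxation nearly cancel. Equation (5) gives $w\beta\Phi\approx0.179$ for them, compared with the mean $\frac45(\ln2-\frac12)\approx0.155$ of $\Phi$ over unmodified nodes. This agrees qualitatively with the overlap reported in Ref. [3], although $m=4$ is not large.

In the limit of Theorem 2(c), Distortion does not measure frequency selectivity along paths. Most targets receive almost nothing, and their signal is the mean displacement subtracted by $P$. A hub has a flat spectrum because it relaxes between the first two samples.

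### B. Limitations and future directions

The threshold $\eta_0$ is independent of $N$, but we have not evaluated it. We therefore do not certify the particular runs of Ref. [3], which used $N=200$, $\alpha=0.1$ and Gaussian frequencies.

The locked state is taken as given. Such states exist for every small $\alpha$, since any phase pattern is locked for suitable $\omega_i$, but we do not establish their existence for prescribed frequencies.

Our results for $I$ and $E$ concern their defining integrals, which a fixed sampling step can resolve poorly at hubs. The result for $D$ is restricted to the in-phase state and takes $N\to\infty$ at fixed $T$. Explicit tolerances in $\eta$, and Distortion at nonzero phase lag, remain open.

## V. Conclusion

Influence and Efficiency obey a sharp trade-off in every reciprocal network. On sparse BA networks, the response of a hub is governed by a cavity recursion, which proves complete class separation for all $m\ge4$ near the in-phase state. At high connectivity both indicators have closed forms, which explain their dependence on degree and recover the local dynamical parameters.

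## Data availability

This work is analytical, and no data were generated.

## Appendix A: Tree expansion and locality

**Proof of Lemma 1.** For a parent $v$ and a child $c$, use
$$2|y_vy_c|\le y_v^2/\sqrt{m-1}+\sqrt{m-1}\,y_c^2 .$$
With unit weights, a node with $n\ge m$ neighbors receives a coefficient of at most $\sqrt{m-1}+(n-1)/\sqrt{m-1}\le2n\sqrt{m-1}/m$. Giving its parent edge weight $w$ raises the ratio of this coefficient to $d_v$ by at most the factor $\max(1,w)$. The source receives at most $d_s/\sqrt{m-1}$. Hence on $\mathcal T$,
$$|y^{\mathsf T}Wy|\le\sigma\sum_vd_vy_v^2.\tag{A1}$$

The Laplace transform $\hat x^{(n)}_v(z)$ is a sum over walks $s=v_0,\dots,v_n=v$ of the weights
$$\frac1{z+a_s}\prod_{l=1}^n\frac{J_{v_lv_{l-1}}}{z+a_{v_l}}.$$
Let $X_v^{(n)}(z)$ be the sum of their moduli. On $\operatorname{Re}z=-\kappa$ we have $|J_{vv'}/(z+a_v)|\le1.03\,W_{vv'}/d_v$. By Eq. (A1), each step multiplies the $d$-weighted norm of $X^{(n)}$ by at most $q$.

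For $n=1$ there is one walk per neighbor, and Eq. (1) gives $\|x^{(1)}\|^2_{\kappa,d}\le C\sum_ja_s^{-2}\le C/k$. Parseval's identity yields the first claim.

Setting $\eta_{ij}=0$ changes each numerator and denominator by a factor $1+O(\eta)$. The total change is therefore at most
$$Ck^{-1/2}\sum_nq^{n-1}\big[(1+C\eta)^{2n+1}-1\big]=O(\eta k^{-1/2}).\qquad∎$$

**Proof of Lemma 2.** We first prove uniform stability. Let $\dot u=Ju$, subtract the $\beta$-weighted mean of $u$ to obtain $y$, and put $\mathcal E=\frac12\sum_{ij}W_{ij}(y_i-y_j)^2$.

Expansion and Cheeger's inequality give $\sum_id_i(y_i-c)^2\le C\mathcal E$ for some $c$. The implanted weights affect only the constant. Since $\sum_i\beta_iy_i=0$, we have $Nc^2\le C\mathcal E$. Since $\sum_id_i=O(N)$, it follows that $\sum_id_iy_i^2\le C\mathcal E$. For small $\eta$, then,
$$\frac12\frac d{dt}\sum_i\beta_iy_i^2\le-\mathcal E+\eta\Big(2\mathcal E\sum_id_iy_i^2\Big)^{1/2}\le-\frac{\mathcal E}2 .$$
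As $\|Pu\|\le\|y\|$, we obtain $\|G(t)\|\le Ce^{-2\kappa t}$. We decrease $\kappa$ if necessary so that Lemma 1 applies.

Extend $x$ by zero and let $\rho=Jx-\dot x$, which vanishes on $\mathcal T$. Variation of constants gives
$$Ge_s-x=G*\rho-(\mathbb I-P)x .$$
There are three contributions.

1. The part of $\rho$ at depth $r+1$ has squared norm at most $\sum d_vx_v^2$, summed over depth $r$. Only terms with $n\ge r$ reach that depth. Lemma 1 and Young's inequality give a contribution $Cq^rk^{-1/2}$.
2. The part on the other neighbors of $s$ is $x_s(t)$ times a vector of norm at most $Cb$. Now $e^{\kappa t}e^{-a_st}$ has $L^1$ norm $O(1/k)$, and $e^{\kappa t}(x_s-e^{-a_st})$ has $L^2$ norm $O(1/k)$. Since $e^{\kappa t}\|G(t)\|$ lies in both spaces, this part contributes $Cb/k$.
3. By Cauchy–Schwarz, $\|(\mathbb I-P)x\|_\kappa\le\sqrt{|\mathcal T|/N}\,\|x\|_\kappa$, and $\|x\|_\kappa\le Ck^{-1/2}$. ∎

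## Appendix B: Neighborhood of a hub

We use the Pólya urn representation of Ref. [11] and path counting as in Ref. [17]. In this appendix $t$ labels sub-nodes.

When sub-node $t$ has arrived, it has degree 1 and its predecessors have total degree $2t-2$. De Finetti's theorem gives independent variables $\psi_t\sim\mathrm{Beta}(1,2t-2)$, with $\psi_1=1$. Given these, the edges are independent, and $t$ attaches to $t'<t$ with probability
$$p_{tt'}=\psi_{t'}\prod_{t'<l<t}(1-\psi_l).$$
From $\mathbb E(1-\psi_l)^n=(2l-2)/(2l-2+n)$ and $\mathbb E\psi_l^n\le n!/(2l-1)^n$ we obtain $(\mathbb Ep_{tt'}^n)^{1/n}\le C_n(tt')^{-1/2}$. By Hölder's inequality, any $n$ prescribed edges $vv'$ of the merged graph are all present with probability at most
$$C_n\prod(vv')^{-1/2}.\tag{B1}$$

*Part 1.* The series $\sum_l(\psi_l-1/(2l))$ and $\sum_l\psi_l^2$ converge almost surely. So sub-node $t$ attaches to a fixed node $s$ with conditional probability $p_t=(\chi+o(1))/\sqrt t$, where $\chi>0$. The degree of $s$ divided by $\sqrt N$ thus has a positive limit.

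Equation (B1) bounds the third moment of the degree of node $v$ by $C(N/v)^{3/2}$. The probability that some $v>s_0$ has degree above $\varepsilon\sqrt N$ is therefore at most $C\varepsilon^{-3}s_0^{-1/2}$. With probability arbitrarily close to one, the superbroadcasters are among a fixed number $s_0$ of oldest nodes. It suffices to treat each fixed $s\le s_0$.

*Part 2.* In Eq. (B1), a node met by at least two prescribed edges contributes at most $\sum_v1/v=O(\ln N)$. A free endpoint contributes $O(\sqrt N)$. This bounds the expected size of any ball of fixed radius around $s$ by $\sqrt N$ times a power of $\ln N$. In particular, the slow nodes avoid this ball with probability tending to one.

Apart from the five strengthened edges, an edge that is not clean then starts a path of bounded length that reaches another node $v\le s_0$ or runs into a short cycle. Loops and parallel edges count as cycles. Such subgraphs have no free endpoint, so their expected number is at most a power of $\ln N$. Markov's inequality completes part 2.

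*Part 3.* Let $\mathcal S$ be the set of later sub-nodes that attach to $s$, ignoring finitely many early ones. Form an auxiliary graph by redrawing each of these edges, conditioned to miss $s$. Given $\psi$, the auxiliary graph is independent of $\mathcal S$. It differs from the original in $O(\sqrt N)$ edges, so it has the same local limit.

Let $h_t$ be a bounded function of the depth-$r$ branch that hangs from edge $t$ in the auxiliary graph. Given that graph and $\psi$, the sum $\sum_{t\in\mathcal S}h_t$ has mean $\sum_tp_th_t$ and variance $O(\sqrt N)$. Since $p_t\sim\chi/\sqrt t$, the weights $p_t$ make the mark $\xi=\sqrt{t/(mN)}$ asymptotically uniform. By the marked local limit, the average of $h_t$ over $\mathcal S$ converges to its expectation under the branch law.

Finally, exclude an arbitrarily small $p_t$-weighted fraction of the indices $t$. Each remaining branch avoids $s$ and is touched by boundedly many other edges, all born at times of order $N$. Each of these edges belongs to $\mathcal S$ with conditional probability $O(N^{-1/2})$. If none does, the branch is the same in both graphs. ∎

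## Appendix C: Distortion

Let $\eta=0$ and $u=e^{Jt}e_s$. By detailed balance, $\beta_iu_i/\beta$ is the distribution of the walk from $s$ with jump rates $J_{ij}$. The vector $\beta_ix_i/\beta$ describes the same walk killed on leaving $\mathcal T$. Let $\varepsilon$ be the probability of leaving by time $T$.

*Confinement.* We show that $\varepsilon\to0$ as $N\to\infty$ and then $r\to\infty$. On the unmodified network the uniform distribution is stationary, and a walk started from it makes at most $2mT$ jumps on average. It travels distance $r$ with probability at most $2mT/r$. Hence the walk on the Pólya point tree almost surely does not explode.

Changing finitely many positive rates preserves this property, which settles the slow nodes. The branch law is absolutely continuous with respect to the law of that tree with one marked edge, so it has the property too.

From a hub, each excursion enters a uniformly chosen clean branch, up to a fraction $o(1)$. It returns before leaving $\mathcal T$ with probability $F_j\le1/2$. Thus $\varepsilon$ is at most twice the probability that one excursion leaves within time $T$. By Lemma 3 and nonexplosion, this tends to zero.

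*Reduction to one signal.* The mass outside $\mathcal T$ is $O(\varepsilon)$, and $|\mathcal T|=o(N)$. By Markov's inequality, $Nu_i(t_n)\le\sqrt\varepsilon$ at all sample times for all but a fraction $O(\sqrt\varepsilon)+o(1)$ of targets.

Conservation of $\sum_i\beta_iu_i$ gives $\sum_iu_i=\beta+(1-\beta)x_s+O(\varepsilon)$. Since $NG_{is}=Nu_i-\sum_ju_j$, these targets all have the same limiting signal,
$$N^2G_{is}(t_n)^2=z_n+O(\sqrt\varepsilon),\qquad z_n=[\beta+(1-\beta)x_s(t_n)]^2 .$$
The ratio $\mathrm{SF}$ is scale invariant, and it is continuous where the retained spectrum is nonzero. In both cases below that spectrum is bounded away from zero. Hence $D_s-(1-\mathrm{SF}[z]/M)\to0$.

*Superbroadcasters.* The function $x_s$ decreases and $\int x_s^2\,dt=O(1/k)$. So $z_0=1$, while $z_n\to\beta_+^2\neq1$ for $n\ge1$. This sequence has a flat nonzero spectrum, and $D_s\to0$.

*Slow nodes.* Here $x_s$ is a positive mixture of decaying exponentials, so $\dot x_s^2\le x_s\ddot x_s$. For $1<\beta\le2$, the function $z(t)$ is increasing and
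$$\ddot z\le2(\beta-1)\,\ddot x_s\,[2(\beta-1)x_s-\beta]\le0 .$$
The increments $\delta_n=z_n-z_{n-1}$ are therefore nonnegative and nonincreasing. Let $\Delta=\sum_n\delta_n$.

Since $a_s\Delta t=0.4$, we have $x_s(\Delta t)\ge e^{-0.4}$ and hence $\delta_1<0.255$. Equation (A1) gives $x_s(T)\le e^{-200(1-\sigma)}<10^{-3}$, and hence $\Delta>0.85$. Thus $\delta_1<0.3\Delta$.

At a nonzero Fourier frequency $\omega$, put $\varsigma=\sin(\omega/2)$. Summation by parts gives
$$2\varsigma\,|\hat z(\omega)|=\Big|\Delta-\sum_n\delta_ne^{-in\omega}\Big|,\qquad \Big|\sum_n\delta_ne^{-in\omega}\Big|\le\frac{\delta_1}{\varsigma},\qquad \sum_n\delta_n\cos n\omega\le\frac{\delta_1}2\Big(\frac1\varsigma-1\Big).$$
In bin 84, $0.5<\varsigma<0.503$, so $|\hat z|>0.84\Delta$. In bin 250, $\varsigma>0.999$, so $|\hat z|<0.66\Delta$. Both bins are retained, and every amplitude is at most $500\Delta$.

The quantity $1-\mathrm{SF}/M$ is the variance of the retained powers divided by their mean square. It therefore exceeds a fixed $\delta>0$. ∎
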